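\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\titleformat{\section}{\normalfont\large\bf}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bf}{\thesubsection}{1em}{}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mcpx}{\mathcal{M}_{\mathrm{cpx}}}
\newcommand{\MKah}{\mathcal{M}_{\mathrm{K\ddot{a}h}}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\uO}{\mathrm{O}}
\newcommand{\Stab}{\mathrm{Stab}}
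\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Short proofs of mirror symmetry for abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan and Lai identified the complex moduli space of an abelian surface with the stringy K\"ahler moduli space of its mirror, and classified the self-mirror surfaces. We give shorter proofs of both theorems. The first no longer uses Shioda's Torelli theorem or any embedding theorem for lattices. The second is reduced to a single norm equation, which also shows that being self-mirror is a divisibility condition on one integer. Their results on dual surfaces and on the existence of mirrors are recovered along the way.
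\end{abstract}

\tableofcontents

\section{Introduction}

For surfaces with trivial canonical bundle, the exchange of complex and K\"ahler moduli under mirror symmetry can be expressed through lattices. This point of view was developed for K3~surfaces by Dolgachev, Nikulin, and Pinkham (see \cite{Dol96}), and Bayer and Bridgeland \cite[Section~7]{BB17} described its K\"ahler side by stability conditions. For abelian varieties, Golyshev, Lunts, and Orlov \cite{GLO01} related the autoequivalences of a variety to the Hodge group of its mirror. The lattice-polarized theory for abelian surfaces is due to Fan and Lai \cite{FL26}. The aim of this paper is to simplify the proofs of their theorems.

Let $X$ be an abelian surface of Picard number $\rho(X)$, and let $T(X)$ be the orthogonal complement of $\NS(X)$ in $H^2(X,\bZ)$. The Mukai pairing $(r,D,s)\cdot(r',D',s')=DD'-rs'-sr'$ makes $H^{\rm ev}(X,\bZ)$ a unimodular lattice, in which the orthogonal complement of $T(X)$ is
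$$
    N(X)=H^0(X,\bZ)\oplus\NS(X)\oplus H^4(X,\bZ)\cong\NS(X)\oplus U.
$$
Here $U$ is the hyperbolic plane. One calls $X$ and $Y$ \emph{mirror partners} when $T(X)\cong N(Y)$ and $N(X)\cong T(Y)$. The central result is the following; the two moduli spaces are defined in Sections~\ref{subsec:cpx} and~\ref{subsec:kah}.

\begin{thm}[{\cite[Theorem~1.2]{FL26}}]
\label{thm:moduli}
Let $X$ and $Y$ be mirror partners. Then $\NS(X)$-polarized abelian surfaces have a coarse moduli space $\Mcpx(X)$, and likewise for $Y$. The lattice isometries induce isomorphisms with the stringy K\"ahler moduli spaces
$$
    \Mcpx(X)\cong\MKah(Y)
    \qquad\text{and}\qquad
    \MKah(X)\cong\Mcpx(Y).
$$
\end{thm}

As in \cite{BB17,FL26}, we write both sides as the same arithmetic quotient. On the K\"ahler side we quote the same general facts as Fan and Lai, namely the descriptions of the stability manifold and of the cohomological action of autoequivalences. The saving is on the complex side, which takes up most of their proof. They first develop a condition on the polarizing lattice, called $\diamondsuit$, by means of Nikulin's embedding theorem. They use it to choose a component of the period domain, and then apply Shioda's Torelli theorem \cite{Shi78}. We choose the component by complex conjugation, and we divide by a group acting on $H^1$, whose orbits are the isomorphism classes for trivial reasons. Smith normal form then identifies the group. Thus Condition~$\diamondsuit$, the embedding theorem, and the Torelli theorem all drop out, and the coarse moduli space is obtained for every polarizing lattice.

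The next two statements also have brief proofs. Write $\cK(Y)$ for the set of $\omega\in\NS(Y)\otimes\bC$ with ample imaginary part, and put $\vol(\omega)=-\omega^2/2$.

\begin{thm}[{\cite[Theorem~1.3]{FL26}}]
\label{thm:dual}
For any abelian surface $Y$, the formula $\iota(\omega)=\omega/\vol(\omega)$ gives an involution of $\cK(Y)$ which inverts $\vol$ and descends to $\MKah(Y)$. If $X$ is a mirror partner of $Y$, the corresponding involution of $\Mcpx(X)$ replaces each underlying abelian surface by its dual.
\end{thm}

\begin{thm}[{\cite[Theorem~1.6]{FL26}}]
\label{thm:exist}
The abelian surfaces $X$ having a mirror partner are those with $\rho(X)\leq2$ and those with $\NS(X)\cong\bZ(-2n)\oplus U$ for some $n\geq1$.
\end{thm}

The longest proof in \cite{FL26} is the classification of \emph{self-mirror} surfaces, those with $T(X)\cong N(X)$. Their Theorem~1.7 is the equivalence of (1) and (2) below.

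\begin{thm}
\label{thm:self}
Let $X$ be an abelian surface of Picard number~$2$. Let $\left(\begin{smallmatrix}2a&b\\ b&2c\end{smallmatrix}\right)$ be a Gram matrix of $\NS(X)$, and let $(A_p,q_p)$ be the $p$-part of its discriminant form. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X$ is self-mirror.
\item For each prime $p\equiv3\pmod4$, one has $A_p\cong(\bZ/p^k)^2$ for some $k\geq0$. Moreover, $(A_2,q_2)$ is isomorphic to one of the following, with $\theta,\theta_1,\theta_2$ odd:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\theta_1x^2/2^k+\theta_2y^2/2^l$ on $\bZ/2^k\oplus\bZ/2^l$, where $k\geq1$, $l\in\{k,k+1\}$, and $4\mid\theta_1+\theta_2$;
\item $\theta xy/2^{k-1}$ on $(\bZ/2^k)^2$, where $k\geq0$;
\item $\theta(x^2+xy+y^2)/2^{k-1}$ on $(\bZ/2^k)^2$, where $k\geq0$.
\end{enumerate}
\item Neither $16$ nor any prime $p\equiv3\pmod4$ divides
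$$
    \Delta=\frac{b^2-4ac}{\gcd(a,b,c)^2}.
$$
\end{enumerate}
\end{thm}

Item (i) combines the first two cases of \cite{FL26}, and the ranges of $k$ are those for which the formulas are well defined modulo $2\bZ$. If $X$ is principally polarized, then $\gcd(a,b,c)=1$, so (3) extends \cite[Corollary~1.8]{FL26} to all surfaces of Picard number~$2$.

The problem here is to decide when a discriminant form is isomorphic to its negative. Fan and Lai solve it in seven lemmas, four of which lift the entries of a $2\times2$ matrix through a system of congruences by induction. The same problem arises for time reversal in Chern--Simons theory. There, Delmastro and Gomis \cite{DG19} found a connection with the negative Pell equation, and Geiko and Moore \cite{GM22} treated arbitrary finite forms through their classification by normal forms and invariants. We use none of these results. Our tool is the classical identity of Brahmagupta: a binary form is proportional to a norm form, so multiplication by an element of norm $-1$ changes its sign.

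\bigskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:cpx} constructs the complex moduli spaces. Theorem~\ref{thm:moduli} is proved in Section~\ref{subsec:kah}, and the rest of Section~\ref{sec:pairs} treats Theorems~\ref{thm:dual} and~\ref{thm:exist}. Section~\ref{sec:self} proves Theorem~\ref{thm:self}, using only Lemma~\ref{lem:disc} from the earlier sections.

\section{Moduli of lattice-polarized abelian surfaces}
\label{sec:cpx}

This section describes the coarse moduli space as an arithmetic quotient, after two preliminary lemmas on isometry groups.

\subsection{Two lattice-theoretic lemmas}

For a nondegenerate lattice $T$, let $\SO^+(T)$ be the group of isometries lying in the identity component of $\uO(T_\bR)$. Equivalently, these have determinant~$1$ and preserve the orientation of maximal positive definite subspaces. Let $\SO^+(T)^*$ be the subgroup acting trivially on $T^*/T$. Fix $L=\bZ^4$ with an isomorphism $\ext^4L\cong\bZ$. The wedge product makes $\Lambda=\ext^2L$ a lattice isometric to $U^{\oplus3}$.

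Both lemmas are known; compare \cite[Lemma~1]{Shi78} and \cite[Proposition~14.2.6]{Huy16}. We prove them directly.

\begin{lem}
\label{lem:wedge}
The image of $\wedge^2\colon\SL(L)\to\uO(\Lambda)$ is $\SO^+(\Lambda)$.
\end{lem}
\begin{proof}
The map $\wedge^2\colon\SL(L_\bR)\to\uO(\Lambda_\bR)$ has connected source and kernel $\{\pm1\}$, and both groups have dimension $15$. Its image is therefore the identity component. So it suffices to show that $g\in\SL(L_\bR)$ preserves $L$ whenever $\wedge^2g\in\GL(\Lambda)$.

A plane in $L_\bR$ is rational exactly when its Pl\"ucker line is. Hence $g$ permutes the rational planes, and so also the rational lines, which are intersections of such planes. Applying this to the four basis vectors and their sum shows that $g$ is a real multiple of an integer matrix. By Smith normal form, after multiplying on both sides by elements of $\GL(L)$, we have $g=\mathrm{diag}(d_1,\dots,d_4)$. Now $\wedge^2g\in\GL(\Lambda)$ gives $d_id_j=\pm1$ for all $i\neq j$, so every $d_i=\pm1$.
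\end{proof}

\begin{lem}
\label{lem:glue}
Let $T$ be a primitive nondegenerate sublattice of a unimodular lattice $H$. Restriction to $T$ identifies the pointwise stabilizer of $T^\perp$ in $\SO^+(H)$ with $\SO^+(T)^*$.
\end{lem}
\begin{proof}
Extend $g\in\uO(T)$ to an isometry $\tilde g$ of $H_\bR$ by the identity on $T^\perp$. This changes neither the determinant nor the effect on orientations. The orthogonal projection $\pi\colon H\to T^*$ is onto, since $H$ is unimodular and $T$ is primitive. As $\tilde gx-x=(g-1)\pi(x)$, the map $\tilde g$ preserves $H$ exactly when $(g-1)T^*\subseteq H\cap T_\bR=T$.
\end{proof}

\subsection{Complex moduli spaces}
\label{subsec:cpx}

We use the moduli problem of \cite[Section~2.3]{FL26}. A \emph{marking} of a complex $2$-torus $B$ is an isomorphism $H^1(B,\bZ)\cong L$. It is \emph{admissible} if the induced map $H^2(B,\bZ)\to\Lambda$ is an isometry. Let $M\subseteq\Lambda$ be primitive of signature $(1,r-1)$, and fix $h\in M_\bR$ with $h^2>0$. An admissibly marked abelian surface $B$ is \emph{$(M,h)$-polarized} if, under the marking, $M\subseteq\NS(B)$ and $h$ is ample. The functor $\cM_{M,h}$ assigns to a complex analytic variety the marked families of such surfaces over it, up to isomorphisms respecting the embeddings of $M$. These isomorphisms need not respect the markings.

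For a lattice $T$ of signature $(2,n)$, put
$$
    \cD(T)=\{[v]\in\bP(T_\bC)\mid v\cdot v=0,\ v\cdot\overline v>0\}.
$$
This is the space of oriented positive planes in $T_\bR$. It has two components, which complex conjugation exchanges. The group $\SO^+(T)^*$ acts properly discontinuously on each of them, with quasi-projective quotient \cite{BB66}.

\begin{prop}
\label{prop:cpx}
Let $T=M^\perp\subseteq\Lambda$. The periods of $(M,h)$-polarized surfaces form one component $\cD^+$ of $\cD(T)$, and $\cD^+/\SO^+(T)^*$ is a coarse moduli space for $\cM_{M,h}$.
\end{prop}
\begin{proof}
A marked torus amounts to a plane $P=H^{1,0}\subseteq L_\bC$ with $P\oplus\overline P=L_\bC$, the torus being $P^*/L^*$. These tori form a holomorphic family, and every marked family is locally its pullback under a holomorphic period map \cite[Theorem~7.3.1]{BL99}. The Pl\"ucker embedding $P\mapsto[v]=\ext^2P$ identifies planes with isotropic lines in $\Lambda_\bC$. The condition $P\oplus\overline P=L_\bC$ becomes $v\cdot\overline v\neq0$. Since $v$ represents a holomorphic $2$-form, the marking is admissible exactly when $v\cdot\overline v>0$, and $M\subseteq\NS$ exactly when $v\perp M$. So $\cD(T)$ parametrizes the admissibly marked tori with $M\subseteq\NS$.

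On each of these tori, $h$ is a real $(1,1)$-class of positive square, so its Hermitian form is definite. The sign is locally constant on $\cD(T)$. It is reversed by $v\mapsto\overline v$, which negates the complex structure. Hence $h$ is positive on exactly one component $\cD^+$. The tori there are projective, as the classes in $M_\bQ$ near $h$ are also positive. Let $\cU$ be the family over $\cD^+$.

Up to translation, an isomorphism of tori is the same as an isomorphism of the groups $H^1(-,\bZ)$ respecting $H^{1,0}$, and it preserves orientations. Thus two fibers of $\cU$ are isomorphic as polarized surfaces exactly when their periods lie in one orbit of
$$
    G=\{g\in\SL(L)\mid \wedge^2g|_M=\mathrm{id}\},
$$
and $g^*\cU\cong\cU$ for every $g\in G$. By Lemmas~\ref{lem:wedge} and~\ref{lem:glue}, the image of $G$ in $\uO(T)$ is $\SO^+(T)^*$.

Period maps therefore give a natural transformation $\eta\colon\cM_{M,h}\to\Hom(-,\cD^+/G)$ that is bijective on points. Given any natural transformation $\tau\colon\cM_{M,h}\to\Hom(-,Z)$, the morphism $\tau(\cU)\colon\cD^+\to Z$ is $G$-invariant, so it descends to a unique $\psi\colon\cD^+/G\to Z$. The equality $\tau=\psi\circ\eta$ holds on $\cU$. It then holds on every family, since every family is locally a pullback of $\cU$.
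\end{proof}

For an abelian surface $X$, we choose an admissible marking and take $M=\NS(X)$ with $h$ ample. The resulting space is $\Mcpx(X)=\cD^+/\SO^+(T(X))^*$.

\section{Mirror pairs}
\label{sec:pairs}

We now compare this quotient with the stringy K\"ahler moduli space. Dual surfaces and the existence of mirror partners are discussed afterwards.

\subsection{The mirror isomorphism}
\label{subsec:kah}

Let $Y$ be an abelian surface, and let $\Stab(Y)$ be the manifold of numerical stability conditions on $\Db(Y)$ with the support property. The central charge of $\sigma\in\Stab(Y)$ is the Mukai pairing with a vector $\gamma_\sigma\in N(Y)_\bC$. The equation $\gamma_\sigma^2=0$ defines the submanifold $\Stab_{\rm red}(Y)$. Let $\Aut_{\rm CY}\Db(Y)$ be the group of autoequivalences fixing $T(Y)$ pointwise. The \emph{stringy K\"ahler moduli space} \cite[Definition~3.1 and Remark~3.3]{FL26} is
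$$
    \MKah(Y)=\bigl(\Stab_{\rm red}(Y)/\bC\bigr)\big/\Aut_{\rm CY}\Db(Y).
$$
Fan and Lai first divide the group by a subgroup acting trivially, which gives the same space. We use the following two theorems, as they do.
\begin{enumerate}[label=(\Alph*)]
\item\label{fact:stab} (\cite[Theorem~15.2]{Bri08}, \cite[Theorem~3.15]{HMS08}.) Consider the set of vectors in $N(Y)_\bC$ whose real and imaginary parts span a positive definite plane. The map $\sigma\mapsto\gamma_\sigma$ makes $\Stab(Y)$ the universal cover of the component containing $\exp(\cK(Y))$. The deck group is generated by the shift $[2]$.
\item\label{fact:aut} (\cite[Proposition~4.5]{Yos09}.) The isometries of $H^{\rm ev}(Y,\bZ)$ induced by autoequivalences are the elements of $\SO^+(H^{\rm ev}(Y,\bZ))$ preserving the line $H^{2,0}(Y)$.
\end{enumerate}
Write $\cQ^+$ for the component of $\cD(N(Y))$ that is realized as the tube domain $\cK(Y)$ by $\omega\mapsto[\exp\omega]=[(1,\omega,\omega^2/2)]$.

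\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
The action of $\bC$ rescales $\gamma_\sigma$ by arbitrary nonzero scalars and contains the shift $[2]$. So \ref{fact:stab} identifies $\Stab_{\rm red}(Y)/\bC$ with $\cQ^+$, equivariantly for autoequivalences. An isometry fixing $T(Y)$ pointwise preserves $H^{2,0}(Y)$. By \ref{fact:aut} and Lemma~\ref{lem:glue}, the image of $\Aut_{\rm CY}\Db(Y)$ in $\uO(N(Y))$ is therefore $\SO^+(N(Y))^*$. Together with Proposition~\ref{prop:cpx}, this gives
$$
    \MKah(Y)=\cQ^+/\SO^+(N(Y))^*,
    \qquad
    \Mcpx(X)=\cD^+/\SO^+(T(X))^*.
$$
Let $j\colon N(Y)\to T(X)$ be an isometry. The isometry $(r,D,s)\mapsto(r,-D,s)$ exchanges the components of $\cD(N(Y))$. After composing with it if necessary, we have $j(\cQ^+)=\cD^+$. Then $j$ identifies the two domains and the two groups, hence the quotients. Exchanging $X$ and $Y$ gives the second isomorphism.
\end{proof}

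\subsection{Dual surfaces}

As observed in \cite[Lemma~3.4]{FL26}, the map $\iota$ comes from a reflection of $N(Y)$. The vector defining this reflection provides the isomorphism with the dual surface.

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
The reflection in the $(-2)$-vector $(1,0,1)$ is $(r,D,s)\mapsto(-s,D,-r)$. It fixes a positive plane pointwise, so it preserves $\cQ^+$. It normalizes $\SO^+(N(Y))^*$, so it acts on $\MKah(Y)$. It sends $[\exp\omega]$ to $[(\vol(\omega),\omega,-1)]$. Hence $\vol(\omega)\neq0$, and the induced involution of $\cK(Y)$ is $\iota$. Clearly $\vol(\iota(\omega))=\vol(\omega)^{-1}$.

On $\cD^+$ the reflection becomes $v\mapsto v'=v+(v\cdot\delta)\delta$, where $\delta=j(1,0,1)\in\Lambda$. The alternating form $\langle x,y\rangle=\delta\wedge x\wedge y$ on $L$ has Pfaffian $\delta^2/2=-1$, so it gives an isomorphism $L\to L^*$. Let $P$ and $P'$ be the planes of $v$ and $v'$. For $x\in P$ and $y\in P'$, we have $v\wedge x=0$ and $v'\wedge y=0$, so
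$$
    0=v'\wedge x\wedge y=(v\cdot\delta)\langle x,y\rangle.
$$
Thus $\langle P,P'\rangle=0$ if $v\cdot\delta\neq0$. The same holds if $v\cdot\delta=0$, since then $P'=P$ is Lagrangian. So $L\to L^*$ carries $P'$ onto the annihilator of $P$. The lattice $L^*$ with this annihilator is the Hodge structure on $H^1$ of the dual torus.
\end{proof}

\subsection{Discriminant forms and mirror partners}

The discriminant form of an even lattice $S$ is $q_S\colon S^*/S\to\bQ/2\bZ$, $x\mapsto x^2$. If $S$ is primitive in an even unimodular lattice, then $q_{S^\perp}\cong-q_S$ \cite[Corollary~1.6.2]{Nik79}. An even indefinite lattice of rank $n\geq3$ whose discriminant group can be generated by $n-2$ elements is determined by its signature and discriminant form \cite[Corollary~1.13.3]{Nik79}. These two standard facts give the criterion of \cite[Lemma~3.7]{FL26}.

\begin{lem}
\label{lem:disc}
Abelian surfaces $X$ and $Y$ are mirror partners if and only if $\rho(X)+\rho(Y)=4$ and $q_{\NS(Y)}\cong-q_{\NS(X)}$.
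\end{lem}
\begin{proof}
The lattice $T(X)$ has signature $(2,4-\rho(X))$ and discriminant form $-q_{\NS(X)}$. The lattice $N(Y)\cong\NS(Y)\oplus U$ has signature $(2,\rho(Y))$ and discriminant form $q_{\NS(Y)}$, and is determined by them. So the stated condition is equivalent to $T(X)\cong N(Y)$. It is symmetric in $X$ and $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
If $X$ has a partner $Y$, then $\rho(X)=4-\rho(Y)\leq3$. When equality holds, $\NS(Y)\cong\bZ(2n)$ for some $n\geq1$. Then $\NS(X)$ has the signature and discriminant form of $\bZ(-2n)\oplus U$, so it is isometric to this lattice.

Conversely, let $M$ be $\bZ(-2n)\oplus U$, $\NS(X)(-1)$, or $\bZ(2n)$, according as $\NS(X)$ is $\bZ(2n)$, of rank~$2$, or $\bZ(-2n)\oplus U$. Let $(m_{ik})$ be a Gram matrix of $M$, and let $e_i,f_i$ be the standard basis of $U^{\oplus3}\cong\Lambda$. The vectors $e_i+\frac12m_{ii}f_i+\sum_{k<i}m_{ik}f_k$ span a primitive copy of $M$. Its period domain $\cD^+$ spans $M^\perp_\bC$, so a very general period is orthogonal to no vector of $\Lambda\setminus M$. The corresponding surface has N\'eron--Severi lattice $M$, and is a partner of $X$ by Lemma~\ref{lem:disc}.
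\end{proof}

\section{Self-mirror surfaces}
\label{sec:self}

By Lemma~\ref{lem:disc}, a surface of Picard number~$2$ is self-mirror exactly when $q_p\cong-q_p$ for every prime $p$. We show that this condition is governed by a norm equation. Throughout, $q_p$ takes values in $\bQ_p/2\bZ_p$, the $p$-part of $\bQ/2\bZ$. Its coefficients may be taken to be $p$-adic units or integers prime to $p$, as only their classes modulo a power of $p$ matter.

\subsection{A norm equation}

The following lemma covers all diagonal forms that occur. The case $k=0$ accounts for cyclic groups of odd order.

\begin{lem}
\label{lem:norm}
Let $p$ be a prime and let $0\leq k\leq l$, with $k\geq1$ if $p=2$. Let $\theta_1,\theta_2\in\bZ_p^\times$ and $d=p^{l-k}\theta_1/\theta_2$. For the form
\begin{equation}
\label{eqn:diag}
    q(x,y)=\frac{\theta_1x^2}{p^k}+\frac{\theta_2y^2}{p^l}
    =\frac{\theta_2}{p^l}\,(dx^2+y^2)
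    \qquad\text{on}\qquad\bZ/p^k\oplus\bZ/p^l,
\end{equation}
the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $q\cong-q$.
\item Either $p\equiv1\pmod4$; or $p\equiv3\pmod4$ and $p\nmid d$; or $p=2$ and $d\equiv3,6,7\pmod8$.
\item The equation $ds^2+t^2=-1$ has a solution in $\bZ_p$.
\end{enumerate}
\end{lem}
\begin{proof}
(a)$\implies$(b): The form $q$ takes the value $-q(0,1)$, so there are $x,y$ with
$$
    dx^2+y^2\equiv-1\pmod{2p^l\bZ_p}.
$$
If $p$ is odd and divides $d$, then $l\geq1$ and $y^2\equiv-1\pmod p$, so $p\equiv1\pmod4$. If $p=2$, the congruence holds modulo $4$, which forces $x$ to be odd. For even $y$ it gives $d\equiv3\pmod4$. For odd $y$ it shows that $d$ is even. Then $l\geq2$, so the congruence holds modulo $8$ and gives $d\equiv6\pmod8$.

(b)$\implies$(c): If $p\equiv1\pmod4$, take $s=0$ and $t=\sqrt{-1}$. If $p$ is odd and $p\nmid d$, then $ds^2$ and $-1-t^2$ each take $(p+1)/2$ values modulo $p$. So there is a solution modulo $p$. It is nonzero, and hence lifts by Hensel's lemma. If $p=2$, then $-d$ is $1$, $2$, $5$, or $10$ times the square of a unit, since all elements of $1+8\bZ_2$ are squares. These four numbers are $1+t^2$ for $t=0,1,2,3$.

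(c)$\implies$(a): Multiplication of $y+x\sqrt{-d}$ by $t+s\sqrt{-d}$ is the map
$$
    (x,y)\longmapsto(tx+sy,\ ty-dsx)
$$
on $\bZ_p^2$. It has determinant $-1$. It preserves $p^k\bZ_p\oplus p^l\bZ_p$ because $p^{l-k}\mid d$, so it induces an automorphism of $\bZ/p^k\oplus\bZ/p^l$. This automorphism negates $q$, by the identity
\[
    d(tx+sy)^2+(ty-dsx)^2=(ds^2+t^2)(dx^2+y^2).\qedhere
\]
\end{proof}

\subsection{The classification}

By the Jordan decomposition \cite[Proposition~1.8.1]{Nik79}, the form $v\mapsto v^2$ on an even $\bZ_p$-lattice of rank~$2$ can be written as one of
\begin{equation}
\label{eqn:jordan}
    \frac{p^k}{\theta_1}x^2+\frac{p^l}{\theta_2}y^2=\frac{p^k}{\theta_1}(x^2+dy^2),
    \qquad 2^{k+1}xy,
    \qquad 2^{k+1}(x^2+xy+y^2).
\end{equation}
In the first case the notation is that of Lemma~\ref{lem:norm}, and the discriminant form is \eqref{eqn:diag}. The other two cases are needed only for $p=2$. They have $k\geq0$, and their discriminant forms are of types (ii) and (iii) in Theorem~\ref{thm:self}.

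\begin{proof}[Proof of Theorem~\ref{thm:self}]
Forms of types (ii) and (iii) are always isomorphic to their negatives. For (ii), change the sign of $y$. For (iii), note that $x^2+xy+y^2$ is the norm of $x+y\zeta\in\bZ_2[\zeta]$, where $\zeta^2-\zeta+1=0$. Hensel's lemma gives $t\in\bZ_2$ with $t^2+t+1=-1$, and multiplication by $t+\zeta$ is the required automorphism.

(1)$\iff$(2): It remains to read Lemma~\ref{lem:norm}(b) for the diagonal forms. The condition $p\nmid d$ says that $k=l$. For $p=2$, the condition $d\equiv3,7\pmod8$ says that $l=k$ and $4\mid\theta_1+\theta_2$, while $d\equiv6\pmod8$ says that $l=k+1$ and $4\mid\theta_1+\theta_2$. This is the list in~(2).

(1)$\iff$(3): The positive integer $\Delta$ is the discriminant of the primitive form proportional to the intersection form. By \eqref{eqn:jordan}, this primitive form is equivalent over $\bZ_p$ to a unit multiple of $x^2+dy^2$, $xy$, or $x^2+xy+y^2$. Hence $\Delta=-4du^2$ with $u\in\bZ_p^\times$ in the diagonal case, and $\Delta$ is odd in the other two. By Lemma~\ref{lem:norm}, the condition at a prime $p\equiv3\pmod4$ is therefore $p\nmid\Delta$. The condition at $2$ is that $\Delta$ be odd, or equal to $4m$ or $8m$ with $m\equiv1\pmod4$. Once no prime $p\equiv3\pmod4$ divides $\Delta$, its odd part is automatically $1$ modulo $4$, and the condition at $2$ reduces to $16\nmid\Delta$.
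\end{proof}

\end{document}
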